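\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\OK}{{\mathcal{O}_K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Ksh}{K^{sh}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\length}{\operatorname{length}}

\newenvironment{Proof}{\par\noindent{\sc Proof:}}{\hspace*{\fill}$\Box$\par\medskip}
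\newenvironment{ProofOf}[1]{\par\noindent{\sc Proof of #1:}}{\hspace*{\fill}$\Box$\par\medskip}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Example}[Proposition]{Example}

\begin{document}

\title{Counting Models of Arbitrary Genus One Curves\\ in Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}{\footnotesize
Let $C$ be a smooth genus one curve over a Henselian discrete valuation field, with a line bundle of degree $n\ge2$. We classify its minimal degree-$n$-models, with no assumption on $n$, on the residue field, or on the solubility of $C$. For soluble curves over fields with perfect residue field, a single formula in terms of the Kodaira symbol counts the models in all degrees and characteristics. For insoluble curves the answer depends on the thickenings of the multiple fiber, and it can grow with the size of the residue field. We also count the minimal global models over an arbitrary number field.}
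\end{abstract}

\section{Introduction}

An $n$-descent on an elliptic curve produces genus one curves $C$ equipped with a line bundle $L$ of degree $n$. For $n=2,3,4,5$ such a pair is described by a {\em genus one equation of degree $n$}: a generalised binary quartic $y^2+g(x,z)y=f(x,z)$, a ternary cubic, a pair of quaternary quadrics, or a $5\times5$ alternating matrix of linear forms. A group $\mathcal G_n$ acts on the equations, and the discriminant satisfies $\Delta_{\gamma\phi}=(\det\gamma)^{12}\Delta_\phi$ for a character $\det$ of $\mathcal G_n$, see \cite{CFS,FiInv}. An integral equation is {\em minimal} if the valuation of its discriminant is least among all equivalent integral equations. A curve usually has several minimal equations that are not integrally equivalent, and the problem is to find them all.

For $n=2$ this problem goes back to Liu (\cite{LiuMod}, Corollaire 5). Sadek \cite{Sadek} solved it for $n=2,3,4$, when $C$ has a rational point and the residue field is perfect. For additive reduction he excluded residue characteristic $2$, and also $3$ if $n\geq3$, and he suggested that these exclusions are unnecessary. He deduced a global count for everywhere locally soluble curves over number fields of class number $1$. Fisher and Sadek \cite{FS} later proved uniqueness for $n=5$ when the discriminant has valuation at most $1$. For soluble curves, minimal equations with the invariants of the Jacobian were constructed in \cite{CFS} for $n\le4$, in \cite{Fi5} for $n=5$, and by Radi\v{c}evi\'c \cite{Rad} for odd $n$. The papers \cite{CFS,Fi5} also construct minimal equations of insoluble curves. In this paper we remove all of Sadek's hypotheses.

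Until \S\ref{sec:global}, $K$ is a Henselian discrete valuation field with valuation $\nu$, ring of integers $\OK$, uniformiser $t$, and arbitrary residue field $k$ of characteristic $p\ge0$. We put $S=\Spec\OK$ and write $\Ksh$ for the strict Henselisation. We fix a smooth genus one curve $C/K$ and a line bundle $L$ of degree $n\ge2$, and put $V=H^0(C,L)$.

To treat all degrees we use the {\em Chow form} $\Ch(s,s')$. This form of bidegree $(n,n)$ on $V\times V$ is symmetric up to sign, and for fixed $s$ it is proportional to the product of the values of $s'$ at the zeros of $s$. For a lattice $M\subset V$, let $\nu_M(\Ch)$ be the least valuation of its coefficients in a basis of $M$. Fix an integer-valued function $\vol$ on lattices with $\vol(M')-\vol(M)=\length(M'/M)$ whenever $M\subset M'$. The {\em height}
\[\hgt(M)=-\nu_M(\Ch)-2\vol(M)\]
is invariant under scaling of $M$, and it is canonical up to an additive constant.

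\begin{Definition}\label{def:model}
For a lattice $M\subset V$, let $\CC_M$ be the closure of $C$ in $\PP(M)\cong\PP^{n-1}_S$ if $n\ge3$, and the normalisation of $\PP(M)$ in $K(C)$ if $n=2$. We call $\CC_M$ a {\em degree-$n$-model}. Two models are {\em isomorphic} if their lattices differ by a scalar. If $n\ge3$, a model is {\em minimal} if its lattice has least height. If $n=2$, it is {\em minimal} if it is defined by a minimal equation.
\end{Definition}

For $n=2,3,4,5$ this gives exactly the models defined by minimal equations, with the notion of isomorphism used in \cite{Sadek}, see Theorem \ref{thm:equations}. For soluble curves and any $n\ge3$ it gives the arithmetically Gorenstein models with the same integral differentials as the minimal regular model, see Proposition \ref{prop:gorenstein}. The idea of minimising such a function of lattices is due, for hypersurfaces, to Koll\'ar \cite{Kollar}; see also \cite{SW}.

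Our main result, Theorem \ref{thm:main}, classifies the minimal models of every pair $(C,L)$. Suppose that $k$ is perfect, and let $m$ be the multiplicity of the special fiber of the minimal regular model. Then $m\mid n$, and $m=1$ exactly when $C(\Ksh)\ne\emptyset$. Corollary \ref{cor:count} gives the following counts.
\begin{itemize}
\item If $m=1$ or $n\ge3m$, the number of minimal models is a coefficient of an explicit rational function attached to the Kodaira symbol. For $m=1$ and $n\le4$ this is Sadek's theorem, now in every characteristic.
\item If $n=m$, the number is $n(1+q+\dots+q^c)$, where $q=|k|$ and $c\ge0$ is a ramification invariant. It equals $n$ if $n$ is odd, if $n=2$, or if $p\nmid n$.
\item If $n=2m\ge4$ and $p\nmid m$, the number is expressed in terms of divisors of degree $2$ on the special fiber, and it grows with $q$.
\end{itemize}
In the remaining case, $n=2m$ with $p\mid m$, Theorem \ref{thm:main} still describes all the minimal models, but we do not have a closed formula for their number.

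In \S\ref{sec:height} we express the height in terms of line bundles on regular models. In \S\ref{sec:computing} we bound the first cohomology of these bundles, and we extend Sadek's map $\delta$ to components of blow-ups. The classification is stated in \S\ref{sec:counting} and proved in \S\ref{sec:proof}. We compare it with genus one equations in \S\ref{sec:equations}, and we treat number fields in \S\ref{sec:global}.

\section{Heights of degree-$n$-models}\label{sec:height}

Let $X$ be the minimal proper regular model of $C$. Write $X_k=mF$, where $m$ is the greatest common divisor of the multiplicities of $X_k$. By a {\em regular model} we mean a composite $g:Y\to X$ of blow-ups at closed points. Let $R_Y$ be the exceptional divisor with $\omega_Y=g^*\omega_X(R_Y)$, where $\omega$ denotes the dualising sheaf over $S$. Degrees and intersection numbers are taken over $k$, and $h^i$ denotes length over $\OK$. A line bundle is {\em nef}, or {\em numerically trivial}, if its degree on every component of the special fiber is non-negative, or zero, respectively.

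We use the following standard facts, see (\cite{LiuBook}, Chapter 9). A vertical divisor $W$ has $W^2\le0$, with equality only for rational multiples of the fiber. The sheaf $\omega_X$ is numerically trivial, so the divisor on $X$ of a non-zero differential in $H^0(C,\omega_C)$ is a multiple of $F$. We have $Rg_*\OO_Y=Rg_*\OO_Y(R_Y)=\OO_X$. A line bundle of degree zero on all curves contracted by a morphism of regular models is a pull-back. The formation of $X$, $F$, lengths and heights commutes with base change to $\Ksh$, so we may assume that $k$ is infinite when we need general sections.

An {\em extension} of $L$ is a line bundle $\MM$ on a regular model $Y$ with $\MM|_C=L$. We identify it with its pull-backs to higher regular models. Any two extensions differ by a vertical divisor on a common $Y$. Every lattice $M$ generates an extension $\MM_M$, on a regular model on which $C\to\PP(M)$ extends to a morphism. We put
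\[\eta(\MM)=\MM\cdot R_Y-2h^1(Y,\MM),\]
which is unchanged by pull-back. The next proposition rests on the known relation between Chow forms and intersection numbers, cf.\ \cite{Zhang}.

\begin{Proposition}\label{prop:height}
After adding a constant to the height, the following hold.
\begin{itemize}
\item[(i)] For every lattice $M$ we have $\hgt(M)=\eta(\MM_M)+2\length(H^0(\MM_M)/M)$.
\item[(ii)] If $\MM$ is a nef extension, then $\hgt(H^0(\MM))\le\eta(\MM)$. Equality implies that $\MM$ is globally generated.
\end{itemize}
\end{Proposition}
\begin{Proof}
Let $s,s'\in V$ have no common zero on $C$. View them as rational sections of an extension $\MM$, and put
\[\kappa(\MM)=\dv(s)\cdot\dv(s')-\nu(\Ch(s,s')).\]
If $s'$ is replaced by $s''$, both terms change by the valuation of the norm of $s''/s'$ from the zero scheme of $s$ on $C$. By symmetry, $\kappa(\MM)$ depends on neither $s$ nor $s'$. For $W$ vertical we have
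\begin{equation}\label{eq:kappa}
\kappa(\MM(W))-\kappa(\MM)=2W\cdot\MM+W^2=W\cdot\MM+W\cdot\MM(W).
\end{equation}
If $s,s'\in M$ are general modulo $t$, then their divisors as sections of $\MM_M$ are disjoint, and $\nu(\Ch(s,s'))=\nu_M(\Ch)$. Hence
\begin{equation}\label{eq:ht}
\hgt(M)=\kappa(\MM_M)-2\vol(M).
\end{equation}
Put $\chi(\MM)=\vol(H^0(\MM))-h^1(\MM)$. Riemann--Roch and adjunction on vertical divisors give
\[2\chi(\MM(W))-2\chi(\MM)=2W\cdot\MM+W^2-W\cdot R_Y.\]
So $\kappa(\MM)-2\chi(\MM)-\MM\cdot R_Y$ is the same for all extensions. We normalise so that it is zero. Then $\kappa(\MM)-2\vol(H^0(\MM))=\eta(\MM)$, and (i) follows from (\ref{eq:ht}).

For (ii), put $M=H^0(\MM)$ and write $\MM_M=\MM(-W)$ with $W\ge0$. By (\ref{eq:kappa}) and (\ref{eq:ht}),
\[\hgt(M)=\eta(\MM)-W\cdot\MM-W\cdot\MM_M\le\eta(\MM).\]
Equality forces $W\cdot\MM=W\cdot\MM_M=0$, and hence $W^2=0$. Then $W$ is a rational multiple of $Y_k$. Since $Y_k\cdot\MM=n$, we get $W=0$.
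\end{Proof}

We keep this normalisation from now on.

\section{Computing in the minimal regular model}\label{sec:computing}

\subsection{Thickenings of the fiber}

For $r\ge1$, put $\varphi(r)=h^1(\OO_{rF})$, and let $o_r$ be the order of $\OO_X(F)|_{rF}$ in $\Pic(rF)$. Put $\varphi(0)=0$ and $o_0=1$. Since $\OO_X(F)$ has order $m$, we have $o_r\mid m$. Adjunction gives $\varphi(r)=h^0(\OO_{rF})$. The function $\varphi$ is non-decreasing and $H^1(\OO_{jmF})=H^1(\OO_X)/t^j$, so $\varphi(r)=r/m+O(1)$. We say that $\varphi$ {\em jumps} at $r$ if $\varphi(r)>\varphi(r-1)$. This function was studied by Raynaud, see (\cite{BT}, \S2). The next two lemmas are variants of his results and of a lemma of Mumford \cite{Mumford}. We prove them for the residue fields that we need.

\begin{Lemma}\label{lem:mumford}
Let $\NN$ be a line bundle on $F$ with $\deg\NN|_W\le1$ for all divisors $0<W<F$. Then a non-zero section of $\NN$ has only finitely many zeros. If $\NN$ is numerically trivial, it has none.
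\end{Lemma}
\begin{Proof}
Let $W<F$ be the largest effective divisor on which the section vanishes. We obtain a section of $\NN(-W)|_{F-W}$ with finitely many zeros, so $\deg\NN|_{F-W}\ge W\cdot(F-W)=-W^2$. If $W>0$, then $-W^2=2\chi(\OO_W)$ is positive and even, a contradiction. The last statement follows by taking degrees.
\end{Proof}

In particular $k'=H^0(F,\OO_F)$ is a field. Put $d=[k':k]$. Degrees of line bundles on $F$ are multiples of $d$, so $md\mid n$. For the same reason $md=1$ if $C(\Ksh)\neq\emptyset$. As $F$ is geometrically connected, $d=1$ if $k$ is perfect.

For a line bundle $\NN$ on a regular model $Y$, put $Q(\NN)=H^0(Y,\NN\otimes_{\OK}K/\OK)$. Grothendieck duality gives
\begin{equation}\label{eq:duality}
Q(\omega_Y\otimes\NN^{-1})\cong\Hom(H^1(Y,\NN),K/\OK).
\end{equation}
The module $Q=Q(\omega_X)$ is the increasing union of the submodules $Q_r=H^0(X,\omega_X(rF)/\omega_X)$. The module $Q_r$ is dual to $H^1(\OO_{rF})$, so it has length $\varphi(r)$. Moreover $Q_r/Q_{r-1}$ embeds in $H^0(F,\omega_X(rF)|_F)$.

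\begin{Lemma}\label{lem:phi}
\begin{itemize}
\item[(i)] We have $\varphi(r)-\varphi(r-1)\le d$. An element of $Q_r\setminus Q_{r-1}$ generates the line bundle $\omega_X(rF)|_{rF}$.
\item[(ii)] Suppose that $d=1$ and $m>1$. There is a least integer $b\geq1$ with $o_b>1$. We have $\varphi(r)=r$ for $r\le b$, and every jump $r>b$ satisfies $r\equiv b\pmod{o_b}$.
\item[(iii)] If $p\nmid m$, then $o_1=m$.
\end{itemize}
\end{Lemma}
\begin{Proof}
Part (i) follows from Lemma \ref{lem:mumford}.

(ii) If $o_r=1$, the sequence $0\to\OO_{rF}(-F)\to\OO_{(r+1)F}\to\OO_F\to0$ shows that $\varphi(r+1)=\varphi(r)+1$, because the constants surject onto $H^0(\OO_F)=k$. Since $\varphi(r)=r/m+O(1)$, the integer $b$ exists, and $\varphi(r)=r$ for $r\le b$. If $r>b$ is a jump, then by (i) both $\omega_X(bF)$ and $\omega_X(rF)$ are trivial on $bF$. So $o_b\mid r-b$.

(iii) Over $\Ksh$, proper base change for $H^1(-,\mu_m)$ gives $\Pic(X)[m]\cong\Pic(F)[m]$.
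\end{Proof}

\subsection{A bound on the first cohomology}

A {\em component} will mean an irreducible component $\Gamma$ of the special fiber of some regular model $Y$, identified with its strict transforms. Let $f_\Gamma$ and $a_\Gamma$ be its coefficients in $g^*F$ and $R_Y$. The following estimate is the main step of the paper.

\begin{Proposition}\label{prop:bound}
Let $\MM$ be a globally generated extension of $L$, and let $\mu$ be the least value of $a_\Gamma/f_\Gamma$ over the components with $\MM\cdot\Gamma>0$. Then $h^1(\MM)\le\varphi(\lfloor\mu\rfloor)$.
\end{Proposition}
\begin{Proof}
We may assume that $k$ is infinite. Choose $\Gamma$ with $\MM\cdot\Gamma>0$ and $a_\Gamma=\mu f_\Gamma$. A general section $s$ of $\MM$ has a horizontal divisor, which passes through a point $y\in\Gamma$ lying on no other component of $Y_k$. Since $s$ and $t$ are locally coprime, multiplication by $s$ embeds $Q(\omega_Y\otimes\MM^{-1})$ in $Q(\omega_Y)$. Since $Rg_*\omega_Y=\omega_X$, pull-back of differentials identifies $Q$ with $Q(\omega_Y)$. By (\ref{eq:duality}) it suffices to show that the image of the embedding lies in $Q_{\lfloor\mu\rfloor}$.

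Suppose that $s\xi\in Q_r\setminus Q_{r-1}$. By Lemma \ref{lem:phi}(i), $s\xi$ is represented locally on $X$ by generators of $\omega_X(rF)$. These pull back to generators of $\omega_Y(rg^*F-R_Y)$. Trivialise $\omega_Y$ and $\MM$ at $y$, and let $z$ be a local equation of $\Gamma$. Then $s\xi$ is represented at $y$ by a unit times $z^{-e}$, where $e=rf_\Gamma-a_\Gamma$.

If $e>0$, then every representative of $s\xi$ in $\OO_{Y,y}[1/t]$ is a unit of $\OO_{Y,y}$ times $z^{-e}$. One representative is a multiple of $s$, so $s$ is invertible in $\OO_{Y,y}[1/t]$. This is impossible, as the horizontal divisor of $s$ passes through $y$. Hence $e\le0$, that is, $r\le\mu$.
\end{Proof}

\subsection{The maps $\delta_r$}

For an integer $r\ge0$, let $\EE_r$ be the set of components with $a_\Gamma=rf_\Gamma$. Thus $\EE_0$ is the set of components of $X_k$. Given $\Gamma_1,\dots,\Gamma_l\in\EE_r$, blow up their centres repeatedly until all of them appear as curves. We call the resulting regular model $Y$ {\em adapted} to the $\Gamma_i$, and on it we put $Z=rg^*F-R_Y$.

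\begin{Lemma}\label{lem:Z}
The divisor $Z$ is effective and contains none of the $\Gamma_i$. We have $H^1(\OO_Z)=H^1(\OO_{rF})$. A line bundle $\NN$ on $X$ is trivial on $rF$ if and only if $g^*\NN$ is trivial on $Z$.
\end{Lemma}
\begin{Proof}
Suppose that $Z$ is effective at some stage, and blow up a point $y$. The exceptional curve has coefficient $\operatorname{mult}_y(Z)-1$ in the new $Z$. If $y\notin Z$, then all components over $y$ have negative coefficient. But each $\Gamma_i$ has coefficient zero. So we only blow up points of $Z$, and $Z$ stays effective.

Next, $Rg_*\OO_Y(-Z)=\OO_X(-rF)$, so $Rg_*\OO_Z=\OO_{rF}$. The other statements follow from this and the projection formula.
\end{Proof}

Let $\widetilde P_r$ be the group of numerically trivial line bundles on $X$ that are trivial on $rF$, and let $P_r$ be its image in $\Pic(C)$. The kernel of $\widetilde P_r\to P_r$ consists of the bundles $\OO_X(jF)$ with $o_r\mid j$, so it has order $m/o_r$.

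Let $d_\Gamma$ be the least positive degree of a line bundle on $\Gamma$. It is the degree of a divisor $\sum n_iy_i$ supported in any given dense regular open subset of $\Gamma$, so it does not depend on $Y$. Take the $y_i$ on no other component. As $\OK$ is Henselian, there is a horizontal prime divisor $D_i$ that meets $Y_k$ only at $y_i$ and is transversal to $\Gamma$. Put $D_\Gamma=\sum n_iD_i$, and define
\[\delta_r:\EE_r\to\Pic(C)/P_r,\qquad\Gamma\mapsto[D_\Gamma|_C].\]
The class $\delta_r(\Gamma)$ has degree $mf_\Gamma d_\Gamma$. It does not depend on the choices. Indeed, on the model adapted to $\Gamma$, the difference of two choices of $D_\Gamma$ is numerically trivial and disjoint from $Z$. So it comes from $\widetilde P_r$ by Lemma \ref{lem:Z}.

\section{Counting minimal models}\label{sec:counting}

Consider the integer-valued function
\[\theta(r)=\frac{n}{m}\,r-2\varphi(r)=\frac{n-2}{m}\,r+O(1),\qquad r\ge0.\]
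It has a least value $\theta_0$. If $n\ge3$, let $\RR$ be the finite set of all $r$ with $\theta(r)=\theta_0$. If $n=2$, let $\RR$ consist of the smallest such $r$.

Let $S_r(L)$ be the set of unordered tuples $(\Gamma_1,\dots,\Gamma_l)$ of elements of $\EE_r$, with repetitions allowed, such that
\[\delta_r(\Gamma_1)+\dots+\delta_r(\Gamma_l)=[L]\quad\text{in }\Pic(C)/P_r.\]
Let $\cA_r$ be the set of isomorphism classes of nef extensions $\MM$ of $L$ with the following two properties.
\begin{itemize}
\item[(i)] All components with $\MM\cdot\Gamma>0$ lie in $\EE_r$.
\item[(ii)] On the model adapted to these components, to which $\MM$ descends, $\MM|_Z$ is trivial.
\end{itemize}
Thus $\cA_0$ consists of the nef extensions on $X$. Two extensions are isomorphic exactly when they differ by a multiple of $Y_k$. For $\MM\in\cA_r$, let $\lambda(\MM)$ be the tuple in which each $\Gamma$ occurs $(\MM\cdot\Gamma)/d_\Gamma$ times.

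\begin{Lemma}\label{lem:lambda}
The map $\lambda$ sends $\cA_r$ onto $S_r(L)$, and each of its fibers has $m/o_r$ elements.
\end{Lemma}
\begin{Proof}
Take any tuple $(\Gamma_i)$ in $\EE_r$, and put $D=\sum D_{\Gamma_i}$ on the adapted model. The line bundles with the degrees prescribed by the tuple are the bundles $\OO_Y(D)\otimes g^*\NN$ with $\NN$ numerically trivial. As $D$ is disjoint from $Z$, Lemma \ref{lem:Z} shows that such a bundle is trivial on $Z$ if and only if $\NN\in\widetilde P_r$. So the fiber of $\lambda$ over the tuple is the fiber of $\widetilde P_r\to\Pic(C)$ over $L(-D|_C)$.
\end{Proof}

\begin{Theorem}\label{thm:main}
Let $C$ be a smooth genus one curve over a Henselian discrete valuation field, and let $L$ be a line bundle of degree $n\ge2$ on $C$. The least height of a lattice is $\theta_0$, and $\MM\mapsto H^0(\MM)$ defines a bijection
\[\coprod_{r\in\RR}\cA_r\longrightarrow\{\text{minimal degree-$n$-models up to isomorphism}\}.\]
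In particular, the number of minimal models is
\[N=\sum_{r\in\RR}\frac{m}{o_r}\,|S_r(L)|.\]
\end{Theorem}

The proof is in \S\ref{sec:proof}. The number $N$ is finite when $k$ is finite, because a component occurring in $S_r(L)$ is reached by at most $rn$ blow-ups at points of degree at most $n$. Since $\theta$ is unchanged by base change to $\Ksh$, so is minimality. A Galois-stable class of lattices over $\Ksh$ consists of stable lattices, and these descend. So the minimal models over $K$ are the Galois-invariant minimal models over $\Ksh$.

For the rest of this section $k$ is perfect. Over $\Ksh$, the curve $F$ is a Kodaira fiber of the same type as that of the Jacobian (\cite{LLR}, Theorem 6.6). Let $I$ be its set of components, and fix $\Gamma_0\in I$ with $f_{\Gamma_0}=1$. Taking degrees on components identifies $\Pic(C_{\Ksh})/P_0$ with the cokernel of the intersection matrix on $\Z^I$. Let $\Phi$ be the degree zero part of this group, and put
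\[\delta(\Gamma)=[\Gamma]-f_\Gamma[\Gamma_0]\in\Phi,\qquad\psi=[L]-\tfrac nm[\Gamma_0]\in\Phi.\]
The relations $\delta(\Gamma_0)=0$ and $\sum_{\Gamma'}(\Gamma\cdot\Gamma')\delta(\Gamma')=0$ give the following table, in every characteristic. In it $\gamma$ runs over $\Phi$, and $v$ is the class, of order $2$, of a second multiplicity one component attached to the same component as $\Gamma_0$.

\begin{center}\small
\begin{tabular}{|c|c|l|}
\hline
Type & $\Phi$ & The pairs $(f_\Gamma,\delta(\Gamma))$\\
\hline
${\rm I}_0$, ${\rm II}$ & $0$ & $(1,0)$\\
${\rm I}_s\ (s\ge1)$; ${\rm III}$; ${\rm IV}$ & $\Z/s$; $\Z/2$; $\Z/3$ & $(1,\gamma)$\\
${\rm I}_s^*$, $s$ even; $s$ odd & $(\Z/2)^2$; $\Z/4$ & $(1,\gamma)$, and $(2,jv)$ for $0\le j\le s$\\
${\rm IV}^*$ & $\Z/3$ & $(1,\gamma),\ (2,2\gamma),\ (3,0)$\\
${\rm III}^*$ & $\Z/2$ & $(1,\gamma),\ (2,0),\ (2,0),\ (2,1),\ (3,\gamma),\ (4,0)$\\
${\rm II}^*$ & $0$ & $(f,0)$ for $f=1,2,2,3,3,4,4,5,6$\\
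\hline
\end{tabular}
\end{center}

Suppose that $C=E$ is an elliptic curve, $\Gamma_0$ is the identity component, and $L=\OO((n-1).0_E+P)$. Then $P_0=E^0(\Ksh)$ by (\cite{BLR}, Theorem 9.5/4), $\Phi$ is the geometric component group, and $\psi$ is the component of $P$. In this case $\delta$ agrees with the maps defined in \cite{Sadek} by summing Galois orbits.

\begin{Corollary}\label{cor:count}
Assume that $k$ is perfect, and put $q=|k|\le\infty$. For a Galois orbit $O\subset I$, put $f_O=\sum_{\Gamma\in O}f_\Gamma$ and $\delta_O=\sum_{\Gamma\in O}\delta(\Gamma)$. Then
\begin{equation}\label{eq:count}
|\cA_0|=\frac{m}{|\Phi|}\sum_{\chi\in\widehat\Phi}\overline{\chi(\psi)}\;[T^{n/m}]\prod_O\frac1{1-\chi(\delta_O)T^{f_O}},
\end{equation}
where $[T^j]$ denotes the coefficient of $T^j$. Moreover:
\begin{itemize}
\item[(i)] If $m=1$ or $n\ge3m$, then $\RR=\{0\}$ and $N=|\cA_0|$.
\item[(ii)] Suppose that $n=m$. If $n\ge3$, let $c$ be the largest integer with $\varphi(b+2c)=b+c$, and if $n=2$ let $c=0$. Then $\RR=\{b,b+2,\dots,b+2c\}$ and
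\[N=n(1+q+\dots+q^c).\]
We have $c=0$ if $n$ is odd or $p\nmid n$.
\item[(iii)] If $n=2m\ge4$, then $\RR=\{0,1,\dots,b\}$. If also $p\nmid m$, then $b=1$ and
\[N=\sum_{\LL\in\cA_0}\bigl(1+u(\LL)+w(\LL)\bigr).\]
Here $u(\LL)$ counts the effective Cartier divisors on $F$ in the class of $\LL|_F$, and $w(\LL)$ counts the smooth points $x\in F(k)$ with $2x$ in this class.
\end{itemize}
\end{Corollary}
\begin{Proof}
Fix a non-zero $s\in V$, and let $D_s$ be the closure in $X$ of its divisor. The elements of $\cA_0$ are the nef divisors $D_s+W$, with $W$ vertical and taken modulo $mF$. Over $\Ksh$, the classes of such $W$ modulo $F$ correspond to the tuples in $I$ with $\sum f_{\Gamma_i}=n/m$ and $\sum\delta(\Gamma_i)=\psi$. If the tuple is Galois-invariant, then $\sigma W-W$ is a multiple of $F$ with coefficient sum zero, so $W$ is defined over $K$. Thus $|\cA_0|$ is $m$ times the number of invariant tuples, and orthogonality of characters gives (\ref{eq:count}).

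The descriptions of $\RR$, and the values of $b$ and $c$ asserted above, follow from Lemma \ref{lem:phi} with $d=1$. Note that $\varphi(b+j)\le b+\lfloor j/o_b\rfloor$, so $c>0$ forces $o_b=2$. This proves (i).

For the other counts, let $r\ge1$ and let $\tau$ be a tuple in $\EE_r$ for which $D=\sum D_{\Gamma_i}$ can be chosen effective. Let $B_\tau$ be the divisor cut out on $rF$ by $g(D)$. By the proof of Lemma \ref{lem:lambda}, pushing forward to $X$ identifies $\lambda^{-1}(\tau)$ with the set of $\LL\in\cA_0$ such that $\LL|_{rF}\cong\OO(B_\tau)$.

(ii) Here $\tau$ is a single component with $f_\Gamma=d_\Gamma=1$. It is obtained by $r$ blow-ups at rational points: first a smooth point of $F$, and then each time a point lying only on the last exceptional curve. Such sequences correspond bijectively to the curvilinear subschemes of length $r$ transversal to $F$. These are the effective Cartier divisors $B$ on $rF$ of degree $1$ on $F$. So $\cA_r$ is the set of pairs $(\LL,B)$ with $\LL\in\cA_0$ and $\LL|_{rF}\cong\OO(B)$.

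Given $\LL\in\cA_0$, twist it by a multiple of $F$ so that $s$ is a regular section with $s|_F\ne0$. By Lemma \ref{lem:mumford}, the divisor of $s$ is then horizontal. So $\cA_0$ consists of the $m$ bundles $\OO_X(D_s+jF)$.

The same lemma and duality give $H^1(F,\LL(jF)|_F)=0$ for all $j$. Hence $H^0(\LL|_{rF})$ has length $r$, and it surjects onto the one-dimensional space $H^0(\LL|_F)$. The divisors $B$ correspond to the sections that are non-zero on $F$, modulo the free action of the units of $H^0(\OO_{rF})$. This local ring has length $\varphi(r)$ and residue field $k$. So there are $q^{r-\varphi(r)}$ divisors $B$, and $r-\varphi(r)=j$ for $r=b+2j\in\RR$.

(iii) Suppose that $p\nmid m$, and work over $\Ksh$. Since $\Pic^0(F)$ has an element of order $m$, the type is ${\rm I}_s$ with $s\ge0$. The components in $\EE_1$ with $f_\Gamma\le2$ arise in three ways:
\begin{itemize}
\item[(a)] by blowing up a smooth point $x$ of $F$, so that $f_\Gamma=1$;
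\item[(b)] by blowing up a smooth point $x$ and then the tangent direction of $F$;
\item[(c)] by blowing up a node and then a direction tangent to neither branch.
\end{itemize}
The map $\tau\mapsto B_\tau$ is a bijection from the pairs of type (a), together with the components of type (c), onto the effective Cartier divisors of degree $2$ on $F$. A component of type (b) gives the divisor $2x$. Taking Galois invariants gives $|\cA_1|=\sum_\LL(u(\LL)+w(\LL))$.
\end{Proof}

\begin{Example}
Let $C$ be an elliptic curve with split reduction of type ${\rm I}_s$. A character of order $j$ contributes $(1-T^j)^{-s/j}$ to (\ref{eq:count}). Writing $c_j$ for Ramanujan's sum, we obtain
\[N=\frac1{s+n}\sum_{j\mid\gcd(s,n)}c_j(\psi)\binom{(s+n)/j}{n/j}.\]
This is the known count of multisets in $\Z/s$ with given sum \cite{Fredman}. For $s=8$, $n=4$ and $\psi=0$ it equals $43$. The corresponding entry of Table 1 in the arXiv version of \cite{Sadek} gives $42$ and should be corrected.
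\end{Example}

\begin{Example}
Let $n=4$ and $m=2$, let $k$ be finite of odd order $q$, and suppose that the Jacobian has good reduction. Then $|\cA_0|=2$, $u(\LL)=q+1$ and $w(\LL)\le4$. So there are between $2q+4$ and $2q+12$ minimal quadric intersections. A soluble curve with the same Jacobian has only one.
\end{Example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{Lemma}\label{lem:lower}
Every lattice satisfies $\hgt(M)\ge\theta_0$. If equality holds, then $M=H^0(\MM_M)$, and $\MM_M\in\cA_r$ for a unique $r$, which satisfies $\theta(r)=\theta_0$.
\end{Lemma}
\begin{Proof}
Put $\MM=\MM_M$, and let $\mu$ be as in Proposition \ref{prop:bound}. Since $\MM$ is nef and $\sum f_\Gamma(\MM\cdot\Gamma)=n/m$, Propositions \ref{prop:height}(i) and \ref{prop:bound} give
\[\hgt(M)\ge\sum_\Gamma a_\Gamma(\MM\cdot\Gamma)-2h^1(\MM)\ge\frac nm\,\mu-2\varphi(\lfloor\mu\rfloor)\ge\theta(\lfloor\mu\rfloor)\ge\theta_0.\]
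Suppose that equality holds throughout. Then $M=H^0(\MM)$, the number $\mu$ is an integer $r$ with $\theta(r)=\theta_0$, and every component with $\MM\cdot\Gamma>0$ lies in $\EE_r$. On the adapted model, $\MM$ has degree zero on all components of $Z$. So $Z\to\PP(M)$ factors through a finite scheme, and $\MM|_Z$ is trivial.
\end{Proof}

\begin{Lemma}\label{lem:upper}
If $\theta(r)=\theta_0$ and $\MM\in\cA_r$, then $\MM$ is globally generated and $\hgt(H^0(\MM))=\theta_0$.
\end{Lemma}
\begin{Proof}
We have $\MM\cdot R_Y=\MM\cdot(rg^*F-Z)=rn/m$. Also $H^1(\MM)$ surjects onto $H^1(\MM|_Z)\cong H^1(\OO_Z)$, which has length $\varphi(r)$. So $\eta(\MM)\le\theta_0$. By Lemma \ref{lem:lower} and Proposition \ref{prop:height}(ii),
\[\theta_0\le\hgt(H^0(\MM))\le\eta(\MM)\le\theta_0.\]
Equality in Proposition \ref{prop:height}(ii) gives global generation.
\end{Proof}

\begin{Lemma}\label{lem:exists}
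If $r$ is the smallest integer with $\theta(r)=\theta_0$, then $\cA_r\ne\emptyset$.
\end{Lemma}
\begin{Proof}
Let $D$ be the closure in $X$ of the divisor of a non-zero element of $V$. Then $\OO_X(D)\in\cA_0$. If $n\ge2md$, then $\theta$ is non-decreasing by Lemma \ref{lem:phi}(i), so $r=0$ and we are done.

Otherwise $n=md$. Then $D\cap F$ is a $k'$-scheme of degree $d$ over $k$, so it is $\Spec k'$. Thus $D$ and $F$ meet transversally at a single point. Blow up $r$ times the point where the strict transform of $D$ meets the special fiber. The final strict transform $D'$ meets only one component $\Gamma$, which has $f_\Gamma=1$ and $a_\Gamma=r$. So $D'$ is disjoint from $Z$, and $\OO_Y(D')\in\cA_r$.
\end{Proof}

\begin{ProofOf}{Theorem \ref{thm:main}}
By the three lemmas, the least height is $\theta_0$. Moreover $M\mapsto\MM_M$ and $\MM\mapsto H^0(\MM)$ are inverse bijections between the classes of lattices of height $\theta_0$ and the disjoint union of the $\cA_r$ with $\theta(r)=\theta_0$. Together with Lemma \ref{lem:lambda}, this proves the theorem for $n\ge3$.

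Let $n=2$. Then $\Ch=(s\wedge s')^2$, so the height is constant, and every lattice $M$ comes from some $\cA_r$ with $\theta(r)=\theta_0$. It remains to show that $\CC_M$ is minimal exactly when $r$ is least.

The normal scheme $\CC_M$ is defined by an integral equation $\phi:y^2+g(x,z)y=f(x,z)$, where $x,z$ is a basis of $M$, see (\cite{LiuMod}, Lemme 1). Any other integral equation in $x,z$ has a variable $y'=\alpha y+\beta(x,z)$. By normality $\alpha$ and $\beta$ are integral, and the new discriminant is $\alpha^{12}\Delta_\phi$. So a minimal equation in $x,z$, if there is one, is $\OK$-equivalent to $\phi$.

The differential $\omega_\phi=dx/(2y+g(x,1))$ generates the dualising sheaf of $\CC_M$, and $\Delta_\phi\omega_\phi^{\otimes12}$ does not depend on $\phi$, see (\cite{SadekMin}, \S4.1). If $\omega_\phi$ has divisor $-jF$ on $X$, it follows that $\nu(\Delta_\phi)-12j/m$ is constant. Along a component $\Gamma$ of $\CC_M$ the order of $\omega_\phi$ is $a_\Gamma-jf_\Gamma=0$, so $j=r$. By Lemma \ref{lem:exists}, $\phi$ is therefore minimal if and only if $r\in\RR$.
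\end{ProofOf}

\section{Minimal genus one equations}\label{sec:equations}

We now compare Definition \ref{def:model} with the other notions of minimality. A model $\CC_M\subset\PP^{n-1}_S$ is {\em arithmetically Gorenstein} if its homogeneous coordinate ring is Gorenstein.

\begin{Proposition}\label{prop:gorenstein}
Let $n\ge3$.
\begin{itemize}
\item[(i)] If $md=1$ or $n$ is prime, then every minimal model is normal and arithmetically Gorenstein.
\item[(ii)] If $C(\Ksh)\ne\emptyset$, then $\CC_M$ is minimal if and only if it is arithmetically Gorenstein and its dualising sheaf is generated by a generator of $\omega_X$. It is then a contraction of $X$.
\end{itemize}
\end{Proposition}
\begin{Proof}
We may assume that $k$ is infinite.

(i) Let $M$ correspond to an element of $\cA_r$ with $r\in\RR$. We first claim that some differential $\omega$ has divisor $-rF$ on $X$, and that $\varphi(r+jm)\le\varphi(r)+j$ for all $j\ge0$. Since $md\mid n$, there are three cases.
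\begin{itemize}
\item If $md=1$, then $r=0$ and $\omega_X$ is trivial, and Lemma \ref{lem:phi}(i) applies.
\item If $m=n$ and $d=1$, then $o_b=m$ and $r=b$. The bundle $\omega_X(bF)$ is a power of $\OO_X(F)$ that is trivial on $bF$, so it is trivial. The inequality follows from Lemma \ref{lem:phi}(ii).
\item If $m=1$ and $d=n$, then $\omega_X$ and $\OO_X(F)$ are trivial. So $Q_i/Q_{i-1}$ is isomorphic to the image of $H^0(\OO_{iF})$ in $k'$, and these subfields decrease with $i$. Thus the increments of $\varphi$ equal $n$ up to some point and $1$ afterwards, and $r$ is that point.
\end{itemize}
The class of $t^{-j}\omega$ generates a submodule of length $j$ in $Q_{r+jm}/Q_r$. By the claim, $Q/Q_r\cong K/\OK$. Dually, the kernel of $H^1(\OO_X)\to H^1(\OO_{rF})$ is torsion-free.

Let $Y$ be the adapted model, and let $Y\to\CC'\to\PP(M)$ be the Stein factorisation. The surface $\CC'$ is normal, hence Cohen--Macaulay. The divisor of $\omega$ on $Y$ is $-Z$, which is contracted in $\CC'$, so $\omega$ generates the reflexive sheaf $\omega_{\CC'}$. The group $H^1(\OO_{\CC'})$ injects into $H^1(\OO_Y)=H^1(\OO_X)$ and maps to zero in $H^1(\OO_Z)=H^1(\OO_{rF})$. So it is torsion-free, and $H^0(\CC'_k,\OO)=k$.

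Two general elements $s,s'\in M$ define a finite flat morphism $\CC'\to\PP^1_S$ of degree $n$. Let $\mathcal V$ be the direct image of $\OO_{\CC'}$. Duality gives an isomorphism of $\mathcal V$-modules $\mathcal V\cong\mathcal V^\vee(-2)$, and $h^0(\mathcal V)=1$ on both fibers. This forces
\[\mathcal V\cong\OO\oplus\OO(-1)^{n-2}\oplus\OO(-2)\]
on both fibers, and hence over $S$. So the ring $A=\bigoplus_jH^0(\CC',\OO(j))$ is free and self-dual over $\OK[s,s']$, and it is therefore Gorenstein. The Artinian Gorenstein ring $A/(t,s,s')$ has Hilbert function $1,n-2,1$, so it is generated in degree one. Hence $A$ is generated by $A_1=M$, and $\CC'=\CC_M$.

(ii) Here $md=1$ and $\RR=\{0\}$, so the proof of (i) gives one implication and the last statement. Conversely, suppose that $\CC_M$ is arithmetically Gorenstein and that a generator $\omega$ of $\omega_X$ generates $\omega_{\CC_M}$. As $\omega$ is regular on every regular model, it is a section of the dualising sheaf of the normalisation of $\CC_M$. That sheaf is the conductor times $\omega_{\CC_M}$, so $\CC_M$ is normal. Along each of its components, $\omega$ has order $a_\Gamma=0$. So $\MM_M\in\cA_0$. Finally $M=H^0(\CC_M,\OO(1))=H^0(\MM_M)$, because the coordinate ring is Cohen--Macaulay.
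\end{Proof}

\begin{Theorem}\label{thm:equations}
Let $n\in\{2,3,4,5\}$. A degree-$n$-model is minimal if and only if it is defined by a minimal genus one equation. Two such models are isomorphic if and only if the isomorphism of their generic fibers that is compatible with $C$ is given by an element of $\mathcal G_n(\OK)$.
\end{Theorem}
\begin{Proof}
The case $n=2$ is contained in the proof of Theorem \ref{thm:main}. Let $n\ge3$, and let $\phi$ be an equation for $C$ whose variables are a basis of $M$. We represent a linear space of codimension $2$ by $n-2$ points spanning it, and we normalise the Chow form as follows.
\begin{itemize}
\item For $n=3$, $\Ch_\phi$ is the cubic itself.
\item For $n=4$, it is the resultant of the restrictions of the two quadrics to a line.
\item For $n=5$, it is the pull-back by $\phi$ of the primitive integral Chow form of the Grassmannian $G(2,5)\subset\PP^9$.
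\end{itemize}
The coefficients of $\Ch_\phi$ are integer polynomials in those of $\phi$, of degree $1$, $4$ and $15$ respectively. For integral $\phi$, we have $\nu(\Ch_\phi)=0$ exactly when the reduction of $\phi$ defines a curve.

A transformation $\gamma$ that fixes the variables multiplies $\Ch_\phi$ by $(\det\gamma)^{n-2}$. A substitution by a matrix $B$ multiplies $\Ch_\phi$, viewed as a form on $V\times V$, by $(\det B)^n$, and it increases $\vol(M)$ by $\nu(\det B)$. Therefore
\begin{equation}\label{eq:level}
\hgt(M)=\frac{n-2}{12}\,\nu(\Delta_\phi)-\nu(\Ch_\phi)+\text{constant}.
\end{equation}

We claim that each $M$ of least height has an integral equation $\phi$ with $\nu(\Ch_\phi)=0$. For $n=3$ we take a primitive cubic. For $n=5$, the coordinate ring of $\CC_M$ is Gorenstein of codimension $3$ by Proposition \ref{prop:gorenstein}. Its Artinian reduction has Hilbert function $1,3,1$, so its ideal is generated by five quadrics. By the Buchsbaum--Eisenbud structure theorem \cite{BE}, these are the Pfaffians of an integral equation.

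For $n=4$, let $\phi=(G_1,G_2)$ be a basis of the module of integral quadrics vanishing on $C$, and suppose that $\nu(\Ch_\phi)>0$. The reductions of $G_1$ and $G_2$ are linearly independent and have a common factor. So we can write
\[G_i=x_1l_i+t^jq_i(x_2,x_3,x_4),\qquad j\ge1,\]
with integral forms $l_i,q_i$, where $l_1,l_2$ are independent modulo $t$. The equation $t^{-j}\phi(t^jx_1,x_2,x_3,x_4)$ is integral, and its discriminant is $t^{-12j}\Delta_\phi$. Hence $j$ is bounded, and we choose the bases so that $j$ is maximal. Since $M$ has least height, (\ref{eq:level}) also gives $\nu(\Ch_\phi)\ge2j$.

Consider a line through an integral point $P$ of the plane $x_1=0$, with coordinates $(\xi_1:\xi_2)$ such that $x_1=\xi_1$ and $P=(0:1)$. On this line $G_i=\alpha_i\xi_1^2+\beta_i\xi_1\xi_2+\gamma_i\xi_2^2$, where $\gamma_i=t^jq_i(P)$ and $\beta_i\equiv l_i(P)\pmod t$. The resultant is
\[(\alpha_1\gamma_2-\alpha_2\gamma_1)^2-(\alpha_1\beta_2-\alpha_2\beta_1)(\beta_1\gamma_2-\beta_2\gamma_1).\]
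For a general line over $\Ksh$, the factor $\alpha_1\beta_2-\alpha_2\beta_1$ is a unit. As $\nu(\Ch_\phi)>j$, we conclude that $l_1q_2\equiv l_2q_1\pmod{t,x_1}$.

If $l_1,l_2$ are independent modulo $(t,x_1)$, then $q_i\equiv l_il\pmod{t,x_1}$ for a linear form $l(x_2,x_3,x_4)$. Replacing $x_1$ by $x_1+t^jl$ increases $j$, a contradiction. Otherwise we may assume that $l_1\equiv x_1\pmod t$ and $l_2\not\equiv0\pmod{t,x_1}$. Then $t\mid q_1$, and $G_1=x_1^2+tx_1l+t^2q$ for integral forms $l,q$. So $x_1/t$ is integral over the ring generated by $M$, and it is a section of $\MM_M$. This contradicts Lemma \ref{lem:lower}, and the claim is proved.

By the claim and (\ref{eq:level}), an integral equation $\phi$ is minimal if and only if its lattice has least height and $\nu(\Ch_\phi)=0$. In that case the reduction of $\phi$ defines a curve. So the associated Koszul or Pfaffian complex is exact modulo $t$, and $\phi$ defines $\CC_M$. In particular the cubic, the two quadrics, or the five Pfaffians form a basis of the module of integral forms of that degree vanishing on $C$.

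Now let a transformation relate two minimal equations with proportional lattices. Its change of variables lies in $K^*\GL_n(\OK)$. By the previous paragraph, its action on the equations is also given by a scalar times an invertible integral matrix; for $n=5$ we use that $\phi\mapsto A\phi A^T$ multiplies the vector of Pfaffians by the adjugate of $A$. Both equations are primitive, so the combined effect of the scalars is multiplication by a unit. Hence the isomorphism is given by an element of $\mathcal G_n(\OK)$. The converse is clear.
\end{Proof}

\section{Counting minimal global models}\label{sec:global}

Let $K$ now be any number field, with class group $\Cl$. Let $C/K$ be a smooth genus one curve, not necessarily locally soluble, and let $L$ have degree $n\ge2$. A {\em minimal global degree-$n$-model} is a model $\CC_M\to\PP^{n-1}_{\OK}$ given by a free lattice $M\subset V$ that is minimal at every prime $\pp$. As before, proportional lattices give isomorphic models.

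Fix a free lattice $M_0$, and normalise the local volumes $\vol_\pp$ to vanish on it. For $z^n=1$, put
\[N_\pp(z)=\sum z^{\vol_\pp(M)},\]
where the sum is over the finitely many minimal models over $K_\pp$. The exponents are well defined modulo $n$. Their differences are computable on regular models: by (\ref{eq:kappa}) and (\ref{eq:ht}), the minimal lattices of $\MM(W)$ and $\MM$ differ in volume by $W\cdot\MM+W^2/2$. For almost all $\pp$, the model $\CC_{M_0}$ is smooth and $M_0=H^0(\OO(1))$ at $\pp$, so $N_\pp(z)=1$ by Corollary \ref{cor:count}.

\begin{Theorem}\label{thm:global}
The number of minimal global degree-$n$-models up to isomorphism is
\[\sum_{\chi\in\widehat{\Cl},\ \chi^n=1}\ \prod_\pp N_\pp(\chi(\pp)).\]
In particular it is $\prod_\pp N_\pp(1)$ if the class number is prime to $n$.
\end{Theorem}
\begin{Proof}
Choose a minimal model at each prime. These come from a lattice $M\subset V$, which is unique up to multiplication by a fractional ideal $\mathfrak a$. The Steinitz class of $\mathfrak aM$ is that of $\mathfrak a^n\prod\pp^{-\vol_\pp(M)}$. So the global models with the chosen local models correspond to the classes $[\mathfrak a]$ with $[\mathfrak a]^n=\prod[\pp]^{\vol_\pp(M)}$. There are $\sum_{\chi^n=1}\prod_\pp\chi(\pp)^{\vol_\pp(M)}$ such classes. Now sum over all local choices.
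\end{Proof}

For $n\le4$ one may insist, as in \cite{Sadek}, that a global model be defined by a single equation over $\OK$. Let $\phi$ be any equation for $(C,L)$, and write the product of the local minimal discriminants as $\Delta_\phi\mathfrak u^{12}$. The class of the fractional ideal $\mathfrak u$ does not depend on $\phi$, and it is trivial if an everywhere minimal equation exists. Conversely, let $M$ be free and everywhere minimal, and write $\phi$ in a basis of $M$. By Theorem \ref{thm:equations}, $[\mathfrak u]$ is the Steinitz class of the module of integral cubics or quadrics vanishing on $C$, or of $H^0(\CC_M,\OO(2))$ if $n=2$. So if $\mathfrak u$ is principal, then every model counted in Theorem \ref{thm:global} is defined by a global equation. If it is not principal, then none is.

\begin{Example}
Let $E/K$ have an integral Weierstrass equation whose discriminant generates a square-free ideal, and let $L=\OO(n.0_E)$. The Weierstrass monomials $1,x,y,x^2,\dots$ span a free lattice, which gives the unique minimal model at every prime. Hence there are exactly $|\Cl[n]|$ minimal global models, although the product of the local counts is $1$.
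\end{Example}

\end{document}
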